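# Exact laws of collisionless relaxation in non-neutral plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact laws are derived for the long-time state of an axisymmetric charged-particle beam in a uniform focusing field. They follow from the Vlasov-Poisson equations, with no ansatz and no assumption of ergodicity. The rms radius, the radial and azimuthal temperatures, and the density on the axis are bounded from both sides in terms of the initial distribution. For weak space charge and rapidly decaying tails the bounds coincide, whatever the mismatch. Every relaxed beam is shown to have a dense center. A matched water-bag beam never relaxes to the Lynden-Bell distribution, or to any other decreasing function of the energy, and no water-bag beam relaxes to the core-halo distribution.

---

A gas with short-range forces forgets how it was prepared, apart from the values of a few conserved quantities. A plasma of unscreened charges retains much more. When the number of particles is large, collisions are negligible and the distribution function $f$ obeys the Vlasov equation. It can then become stationary only in a coarse-grained sense, and the stationary state (SS) depends on the initial condition [1]. The problem is to determine this dependence without solving the dynamics.

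Lynden-Bell proposed to maximize a coarse-grained entropy [2]. For a water bag, an initial distribution with a single nonzero level $\eta$, this gives

$$
\bar f=\frac{\eta}{e^{\beta(\epsilon-\mu)}+1},\tag{1}
$$

where $\epsilon$ is the one-particle energy. Levin, Pakter and Teles [3] compared Eq. (1) with simulations of charged-particle beams and concluded that it gives the SS of a matched beam. For a mismatched beam they introduced a cold Fermi-Dirac core and a flat halo, which extends to the energy $\epsilon_R$ of a parametric resonance [4]. The theory was extended to thermal beams [5]. In its current form [6] the core is fully degenerate,

$$
\bar f=\eta\,\Theta(\epsilon_F-\epsilon)+\chi\,\Theta(\epsilon-\epsilon_F)\,\Theta(\epsilon_R-\epsilon).\tag{2}
$$

A recent revision of Lynden-Bell's theory, tested on one-dimensional gravity, also leads to decreasing functions of $\epsilon$ [7]. These distributions rest on statistical hypotheses and on comparison with simulations.

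In a symmetric system each particle also conserves its angular momentum. This is known to restrict the outcome of a gravitational collapse [8], and orbits of low angular momentum have been linked to the central density of dark-matter halos [9]. For virialized initial conditions, models which treat the mean field as static have been used in place of Eq. (1) [10]. For a time-dependent beam, the closest general result known to us is Reiser's free-energy limit, which bounds the growth of the emittance from above [11].

In this Letter we obtain two-sided predictions from the full nonlinear dynamics, at infinite time and for any mismatch. The main observation is that a repulsive radial field, however it varies in time, cannot make a particle circle the axis faster on average than the bare focusing frequency. Together with the conservation of angular momentum, this controls the azimuthal temperature and the density on the axis. We first derive the general laws, and then apply them to matched, mismatched and thermal beams.

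We use the model of Ref. [3], a continuous beam of perveance $K>0$ viewed in the Larmor frame [12]. The axial coordinate serves as the time $t$, in units for which the focusing parameter is $\kappa_z=1$. The wall is taken to be remote, so that no particles are lost. By Gauss's law the orbits of an axisymmetric beam satisfy

$$
\ddot{\mathbf r}=-\mathbf r+G\,\hat{\mathbf e}_r,\qquad G=\frac{K M(r,t)}{r},\tag{3}
$$

where $M$ is the fraction of particles inside the radius $r$. The function $f$ is normalized to one and is constant along the orbits. Averages over $f$ at a given time are written $\langle\cdot\rangle$. The value of $M$ at a particle's position is uniformly distributed on $[0,1]$, so $\langle M\rangle=1/2$.

Each orbit conserves $L=rv_\theta$. Since $d^2\mathbf r\,d^2\mathbf v=d\theta\,dr\,dv_r\,dL$, the quantities

$$
P(L)=2\pi\int f\,dr\,dv_r,\qquad \ell=\langle |L|\rangle\tag{4}
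$$

are constants of motion. We allow any axisymmetric initial distribution $0\le f_0\le\eta$ of finite radius, with Gaussian or faster decay in $v$. We require $P$ to be bounded and continuous at zero, with $P_0\equiv P(0)>0$.

Up to a constant, the energy per particle is $\langle v^2/2+r^2/2-KM\ln r\rangle$. Its excess over that of the cold stationary beam, for which $r^2=KM$, is

$$
\Delta=\frac{\langle v^2\rangle}{2}+\frac K2\big\langle M(y-1-\ln y)\big\rangle,\qquad y=\frac{r^2}{KM}.\tag{5}
$$

Thus $\langle v^2\rangle\le2\Delta$, and $\langle r^2\rangle$ is also bounded. The particles inside the radius $r$ have the least kinetic energy when they fill a disc in velocity space at the density $\eta$. This gives $\langle v^2\rangle\ge M^2/(2\pi^2\eta r^2)$, and therefore

$$
0\le G\le g\equiv2\pi K\sqrt{\eta\Delta}.\tag{6}
$$

By this bound the spatial density stays bounded on finite time intervals and the solution continues for all times. Solutions of bounded density are unique [13], by an argument which the linear focusing force does not affect, so the axial symmetry persists.

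It is not known whether the beam settles, so we work with time averages over $0<t<\tau$. From any sequence $\tau\to\infty$ we select a subsequence along which the average of $f$ converges weakly to a function $\bar f$, and the averages of the bounded moments used below converge to limits $\langle\!\langle\cdot\rangle\!\rangle$. The results hold for every such choice. The function $\bar f$ is normalized, is at most $\eta$, and has the same $P(L)$ as $f_0$. Its second moments do not exceed the time-averaged ones. We say that the beam *relaxes* if $f$ itself converges weakly to $\bar f$, together with its second moments, as is supposed in Refs. [3,5,6].

The temperatures are defined by

$$
T_r=\langle\!\langle v_r^2\rangle\!\rangle,\qquad T_\theta=\langle\!\langle v_\theta^2\rangle\!\rangle,\qquad T=T_r+T_\theta .
$$

Let $n(r)$ and $\bar M(r)$ be the density and the enclosed fraction of $\bar f$. Then $\nu(r)=\bar M/r^2$ is $\pi$ times the mean density inside $r$, and we call its supremum $\nu_{\max}$. To avoid assuming regularity on the axis, we introduce

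$$
I(a)=\int_{r>a}\frac{\bar f}{r^2}\,d^2\mathbf r\,d^2\mathbf v=2\int_a^\infty\nu\,\frac{dr}{r}-\nu(a),\tag{7}
$$

and let $\nu_0$ be any limit point of $I(a)/(2\ln a^{-1})$ as $a\to0$. We always have $\nu_0\le\nu_{\max}$. If the density is continuous on the axis, then $\nu_0=\pi n(0)$.

For every $K$ and every initial distribution in the class above, we will show that $\langle\!\langle r^2\rangle\!\rangle=T+K/2$ and

$$
|T-\Delta|\le\frac K4\ln\Big(1+\frac{2T}{K}\Big),\qquad T\ge\frac{12}{13}\Delta,\tag{8}
$$

$$
\ell-\frac K2\le T_\theta\le\ell,\tag{9}
$$

$$
(1-\delta)P_0\le\nu_0\le P_0,\qquad \delta=4\pi^2K\eta\sqrt{\Delta/P_0}.\tag{10}
$$

If the beam relaxes, then in addition

$$
\nu_{\max}\ge\frac1{R_c^2},\qquad R_c^2=\frac K2+\sqrt{\frac{K^2}{4}+\frac1{P_0^2}}.\tag{11}
$$

The lower bounds in Eqs. (10) and (11) assume that all the moments of $\bar f$ are finite, as they are for a bounded halo or a Gaussian tail. Without this assumption they hold with $P_0$ replaced by $2P_0/3$ and $\delta$ unchanged. The upper bound on $T$ in Eq. (8) is the time-averaged form of Reiser's limit [11]. To our knowledge the other bounds are new.

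We begin with Eq. (8). The virial identity reads

$$
\frac{d}{dt}\langle\mathbf r\cdot\mathbf v\rangle=\langle v^2\rangle-\langle r^2\rangle+\frac K2,
$$

and its time average is $\langle\!\langle r^2\rangle\!\rangle=T+K/2$. In terms of the normalized average $[A]=2\langle\!\langle MA\rangle\!\rangle$, this relation and Eq. (5) become

$$
[y]=1+\frac{2T}K,\qquad \Delta=T-\frac K4[\ln y].\tag{12}
$$

Jensen's inequality, $[\ln y]\le\ln[y]$, gives the upper bound on $T$.

For the lower bounds we use the quantity $Y(t)=\langle r\sqrt M\rangle$, in the spirit of Morawetz's estimate for waves [14]. Fix $t$, and label each particle by its values of $M$ and $\hat{\mathbf e}_r$ at that time, say $m$ and $\mathbf e$. At any other time $t'$,

$$
Y(t')\ge\langle\sqrt m\;r(t')\rangle\ge\langle\sqrt m\;\mathbf e\cdot\mathbf r(t')\rangle .
$$

The first step is the rearrangement inequality: among uniformly distributed labels, the average is largest when the labels increase with the radius. Both steps are equalities at $t'=t$.

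At every time, therefore, $Y$ is touched from below by a $C^2$ function whose second derivative at that time is $\langle\sqrt M(G-r)\rangle$. This expression is continuous in $t$. It follows that, in the sense of distributions,

$$
\ddot Y\ge\langle\sqrt M(G-r)\rangle=-2\sqrt K\,\langle M\sinh s\rangle,\qquad s=\tfrac12\ln y .
$$

The same comparison gives $|\dot Y|\le\sqrt{2\Delta}$. Averaging over time, we find

$$
[\sinh s]\ge0.\tag{13}
$$

Jensen's inequality now yields

$$
-[\ln y]\le2\ln[e^{-s}]\le2\ln[e^{s}]\le\ln[y],
$$

which completes the first part of Eq. (8).

For the second part we use $\sinh s-s\le\frac16(e^s-1)\sinh s$. For $s\le0$ the left side is nonpositive and the right side is nonnegative. For $s>0$ it follows from the power series, which give $\sinh s-s\le\frac16s^2\sinh s$ and $s^2\le e^s-1$. Applying Eq. (13) twice,

$$
-[\ln y]\le2[\sinh s-s]\le\tfrac16[\,y-1-2\sinh s\,]\le\frac{T}{3K}.
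$$

Equation (12) then gives $\Delta\le13T/12$.

The remaining laws come from an identity along a single orbit with $L\ne0$. Put $u=|v_\theta|$. For a constant $w>0$, define a phase of Prüfer type [15],

$$
\varphi=\arctan\frac{v_r}{wr+u},\qquad D=(wr+u)^2+v_r^2 .
$$

Since $\dot v_r=u^2/r-r+G$ and $\dot u=-uv_r/r$,

$$
D\dot\varphi=\Big(\frac{u^2}r-r+G\Big)(wr+u)+v_r^2\Big(\frac ur-w\Big).
$$

Using $u^2/r-w^2r=(u/r-w)(wr+u)$ and $u/r=|L|/r^2$, we obtain

$$
\frac{|L|}{r^2}=w+\dot\varphi+Q,\qquad Q=\big((1-w^2)r-G\big)\frac{wr+u}{D}.\tag{14}
$$

Because $|\varphi|<\pi/2$, the time average of $\dot\varphi$ is at most $\pi/\tau$ in modulus on every orbit.

Take $w=1$, so that $Q\le0$. Multiplying Eq. (14) by the constant $|L|=ru$ and averaging gives the exact sum rule

$$
T_\theta=\ell-K\Big\langle\!\!\Big\langle\frac{M\,u\,(r+u)}{(r+u)^2+v_r^2}\Big\rangle\!\!\Big\rangle.\tag{15}
$$

The averaged quantity lies between $0$ and $M$, which proves Eq. (9).

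We turn to the density on the axis, and define

$$
\Lambda(\lambda)=\int_{|L|>\lambda}\frac{P(L)}{|L|}\,dL\sim2P_0\ln\lambda^{-1}\qquad(\lambda\to0).
$$

By Eq. (14) with $w=1$, the time average of $1/r^2$ on an orbit is at most $(1+\pi/\tau)/|L|$. The particles with $|L|>a$ therefore contribute at most $\Lambda(a)$ to $I(a)$.

To treat the other particles, we show that the region $|L|<a$, $r<b$ carries a mass of $\bar f$ of at most $Cab$, with $C$ independent of $a$ and $b$. Its part with $|v_r|\le1$ has mass at most $8\pi\eta ab$.

Suppose next that $v_r\ge1$ at a time $t_0$. Since $\ddot r+r\ge0$, we have

$$
r(t_0+t)\ge\sin t\ge2t/\pi\qquad(0\le t\le\pi/2).
$$

In a time window of length $\pi/2$, the conditions $r<b$ and $v_r>1$ can thus hold together only within a time $\pi b/2$ of the first instant at which $v_r\ge1$. They hold for at most a fraction $b$ of the window. Time reversal gives the same result for $v_r<-1$. The total mass with $|L|<a$ is at most $2a\sup P$, so the bound $Cab$ follows.

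The particles with $|L|<a$ then contribute at most $2\int_a^\infty Cab\,b^{-3}db=2C$ to $I(a)$. Hence $I(a)\le\Lambda(a)+2C$, and $\nu_0\le P_0$.

For the lower bounds we must remove the very energetic particles. Let $\rho=\sqrt{r^2+v^2}$, so that $|\dot\rho|=|Gv_r|/\rho\le g$. Let $\zeta(\rho)$ equal one for $\rho\le U$, vanish for $\rho\ge2U$, and be linear in between. Then $|\dot\zeta|\le g/U$.

A particle with $|L|>\lambda$ and $\zeta>0$ has $r>a\equiv\lambda/(2U)$. We multiply Eq. (14) by $\zeta/|L|$, integrate the term $\zeta\dot\varphi$ by parts in time, and average over the particles with $|L|>\lambda$. This gives

$$
I(a)\ge\Big(w-\frac{\pi g}{2U}\Big)\Lambda(\lambda)-\frac w\lambda\int_{\rho>U}\bar f+B,\tag{16}
$$

where $B=\langle\!\langle\Theta(|L|-\lambda)\,\zeta Q/|L|\rangle\!\rangle$.

Choose $U=\lambda^{-\gamma}$, so that $\ln a^{-1}\sim(1+\gamma)\ln\lambda^{-1}$. If all the moments of $\bar f$ are finite, the second term of Eq. (16) stays bounded as $\lambda\to0$ for every $\gamma>0$. For $\gamma=1/2$ the second moments suffice, which accounts for the factor $2/3$ stated above.

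For $w=1$ we have $Q\ge-g(r^2+v_r^2)^{-1/2}$. At fixed $L$ and $t$, the integral of $2\pi f\,(r^2+v_r^2)^{-1/2}$ over the half-plane $(r,v_r)$ is largest when $f=\eta$ on a half-disc about the origin. The radius of this half-disc is $\sqrt{P/\eta}/\pi$, and the integral is then $2\pi\sqrt{\eta P}$. Therefore

$$
B\ge-2\pi g\int_{|L|>\lambda}\frac{\sqrt{\eta P(L)}}{|L|}\,dL\sim-\delta\,\Lambda(\lambda).
$$

Equation (16) gives $\nu_0\ge(1-\delta)P_0/(1+\gamma)$, and letting $\gamma\to0$ completes Eq. (10).

Finally, suppose that the beam relaxes. If $K\nu_{\max}\ge1$, Eq. (11) holds because $R_c^2>K$. Otherwise choose $w^2=1-K\nu_{\max}$. At each radius $G$ tends to $K\nu(r)r\le(1-w^2)r$. The integrand of $B$ is bounded and has compact support, so $B\ge0$ by dominated convergence. Equation (16) now yields

$$
\nu_{\max}\ge\nu_0\ge P_0\sqrt{1-K\nu_{\max}},
$$

and solving for $\nu_{\max}$ gives Eq. (11).

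We now apply these laws to the water bag of Ref. [3],

$$
f_0=\eta\,\Theta(r_m-r)\,\Theta(v_m-v),\qquad \eta=\frac1{\pi^2L_m^2},\qquad L_m=r_mv_m .\tag{17}
$$

Direct integration gives

$$
P(L)=4\pi\eta\Big(\sqrt{L_m^2-L^2}-|L|\arccos\frac{|L|}{L_m}\Big)\tag{18}
$$

for $|L|\le L_m$, and $P=0$ otherwise. The constants entering Eqs. (8)–(11) are

$$
P_0=\frac4{\pi L_m},\qquad \ell=\frac{8L_m}{9\pi},\qquad \Delta=\frac{v_m^2+r_m^2-K}{4}-\frac K4\ln\frac{r_m^2}K .\tag{19}
$$

As $K\to0$ at fixed $r_m$ and $v_m$, the bounds close:

$$
\frac{T_r}{T_\theta}=\frac{9\pi}{32}\Big(\frac{r_m}{v_m}+\frac{v_m}{r_m}\Big)-1+O(K|\ln K|),\qquad
\nu_0=\frac{4}{\pi r_mv_m}+O(K).\tag{20}
$$

The second formula carries the moment assumption of Eq. (10). The order of the limits is essential. Perturbation theory about free oscillations controls only times short compared with $1/K$, after which the space charge can redistribute the particle energies and build a halo. In Eq. (20) the infinite-time limit is taken first, so these values survive whatever redistribution occurs. For a matched beam the ratio $T_r/T_\theta$ tends to $9\pi/16-1\approx0.767$, whereas any function of $\epsilon$ gives $1$.

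Consider next a matched beam, $v_m^2=r_m^2-K$, of arbitrary intensity. We will show that $\bar f$ cannot be a nonincreasing function $F(\epsilon)$ of

$$
\epsilon=\frac{v^2}{2}+V(r),\qquad V'=r\,(1-K\nu),\qquad V(0)=0 .
$$

Any such self-consistent state has $V'\ge0$. To see this, note that $n=2\pi\int_V^\infty F\,d\epsilon$ is nonincreasing in $V$, and that $(rV')'=2r(1-\pi Kn)$. If $rV'$ passed from zero to negative values, there would be a point with both $V'<0$ and $\pi Kn>1$. Beyond that point $n$ could not decrease and $rV'$ would keep falling, so the mass would be infinite. It follows that $F(\epsilon)$ is nonincreasing in both $r$ and $v$.

Suppose that $\bar f=F(\epsilon)$, and put $X=r^2/r_m^2$ and $Z=v^2/v_m^2$. The phase-space measure is proportional to $dX\,dZ$. For a matched beam $\Delta=h(v_m^2/2)$, where

$$
h(x)=x-\frac K4\ln\Big(1+\frac{2x}K\Big)
$$

is increasing. Equation (8) says that $h(T)\le\Delta$. Hence $T\le v_m^2/2$ and $\langle\!\langle r^2\rangle\!\rangle\le r_m^2/2$, so $\int(X+Z)\bar f\le1$. Isotropy gives $\ell=(2/\pi)\int rv\,\bar f$, so $\int\sqrt{XZ}\,\bar f=4/9$. Together these imply

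$$
\int\Big(X+Z-\frac94\sqrt{XZ}\Big)\bar f\,d^2\mathbf r\,d^2\mathbf v\le0.\tag{21}
$$

At fixed $X$, the restriction of $\bar f$ to $0<Z<X$ is a nonnegative superposition of steps $\Theta(Z_0-Z)$ with $0<Z_0\le X$. For each step,

$$
\int_0^{Z_0}\!\Big(X+Z-\frac94\sqrt{XZ}\Big)dZ=\frac{Z_0}2\big(\sqrt X-\sqrt{Z_0}\big)\big(2\sqrt X-\sqrt{Z_0}\big),
$$

which is positive unless $Z_0=X$. The region $Z<X$ thus makes a nonnegative contribution to Eq. (21). Exchanging $X$ and $Z$ shows that the other region does too.

Both contributions must vanish. For almost every $r$, the function $F$ is therefore constant on the interval

$$
V(r)<\epsilon<V(r)+\frac{v_m^2r^2}{2r_m^2}.
$$

Every $\epsilon>0$ lies in one of these intervals, as we see by taking $r$ just below the first radius at which $V=\epsilon$. So $F$ is constant and cannot be normalized. This contradiction excludes Eq. (1), its many-level versions, and every other decreasing function of the energy.

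At low intensity the discrepancy appears already in the density profile. Suppose only that $n(r)$ coincides with the density of some self-consistent, bounded, nonincreasing $F$, and set $F_j=\int_0^\infty\epsilon^jF\,d\epsilon$. Since $n$ is then nonincreasing, $(1-K\nu_0)r\le V'\le r$. By the virial relation, the state $F$ has a mean square velocity of at most $v_m^2/2$. Comparing $dV$ with $r\,dr$ in its mass and kinetic-energy integrals gives

$$
2\pi^2F_0=\nu_0,\qquad 4\pi^2F_1\ge1-K\nu_0,\qquad 4\pi^2F_2\le v_m^2/2 .
$$

Writing $F$ as a superposition of steps and using the Cauchy-Schwarz inequality, we find $4F_1^2\le3F_0F_2$. Hence

$$
(1-K\nu_0)^2\le\tfrac34\nu_0v_m^2.\tag{22}
$$

With $q=v_m/r_m$ and $KP_0<1$, the bound $\nu_0\le P_0$ then requires

$$
\Big(1-\frac4\pi\big(q^{-1}-q\big)\Big)^2\le\frac{3q}{\pi},
$$

which is false for $0.99\le q<1$. As $K\to0$, every such $F$ raises the density on the axis by a factor of at least $4/3$ over its initial value. The dynamics allows at most $4/\pi$.

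For a mismatched beam, the core-halo distributions are excluded by Eq. (18). A Fermi-Dirac term at nonzero temperature, as in Ref. [3], populates all values of $L$, while the beam has none beyond $L_m$.

For Eq. (2), the largest angular momentum in the support would have to be $L_m$. It is attained on a circular orbit, whose radius $r_*$ minimizes $V+L_m^2/2r^2$. Near this orbit the support contains a region

$$
(r-r_*)^2+v_r^2\le c\,(L_m-L),\qquad c>0,
$$

on which $\bar f$ is bounded below by a positive constant. Then $P(L)$ is at least of order $L_m-L$, whereas Eq. (18) vanishes as $(L_m-L)^{3/2}$. This rules out Eq. (2) for all $r_m$, $v_m$ and $K$.

The difference is not confined to the tails. Equations (8) and (9) imply

$$
\frac{T_r}{T_\theta}\ge\frac{12\Delta}{13\ell}-1.\tag{23}
$$

The beam in Fig. 2 of Ref. [3] has $K=1$, $r_m=1.98$ and $v_m=0.24$, so that $\Delta\approx0.403$ and $\ell\approx0.1345$. Its radial temperature must be more than $1.76$ times its azimuthal temperature. The ratio diverges as $v_m\to0$ at fixed $r_m^2\ne K$.

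The dense center postulated in the core-halo theory, on the other hand, now follows from the dynamics. The length $R_c$ in Eq. (11) depends on the water bag only through the product $r_mv_m$, and it is smaller than the radius of the matched beam with the same product. Increasing the mismatch at fixed $r_mv_m$ makes the rms radius arbitrarily large, by Eq. (8), but leaves the lower bound on the peak density unchanged.

For the beam just considered, a relaxed state with finite moments has $\nu_{\max}>0.88$, more than $3.4$ times the initial value. Figure 3 of Ref. [3] has $K=r_m=1$ and $v_m=2.4$. For that beam, such a state satisfies $0.40<\pi n(0)<0.54$ if it peaks on the axis.

For cold mismatched beams the density profile must differ qualitatively from that of Eq. (2). As shown above, decreasing functions of $\epsilon$ obey the Brillouin limit $\nu\le1/K$. Suppose that the beam relaxes to any state which obeys this limit and is confined to $r\le r_h$, $v\le v_h$. Put $S=\sqrt{r^2+b^2}$. The time average of $d\langle\mathbf r\cdot\mathbf v/S\rangle/dt$ vanishes, so

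$$
\int\frac{rV'}{S}\,\bar f=\int\Big(\frac{u^2}{S}+\frac{b^2v_r^2}{S^3}\Big)\bar f .
$$

The factor in parentheses is at most $\min(v_h^2,L_m^2/r^2)/r+b^2v_h^2/S^3$, which decreases with $r$. Since $\bar M\le r^2/K$, we obtain an upper bound by integrating this function against $2r\,dr/K$. The result is $(4v_hL_m+2bv_h^2)/K$.

We let $b\to0$ and use $T=\int rV'\bar f\le r_h\int V'\bar f$. With Eq. (8) this gives

$$
r_hv_h\ge\frac{3K\Delta}{13\,r_mv_m}.\tag{24}
$$

The right side diverges as $v_m\to0$ at fixed $r_m^2\neq K$. If the extent of the halo stays bounded in this limit, as it does in the resonance model, the relaxed beam must therefore exceed the Brillouin density. No decreasing function of the energy produces such a profile.

Thermal beams are covered by the same laws, with no discretization into levels. Take a uniform disc of radius $r_m$ with Gaussian velocities of variance $\sigma^2$ per component. Then $\eta=1/(2\pi^2\sigma^2r_m^2)$, the excess energy is given by Eq. (19) with $v_m=2\sigma$, and

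$$
P_0=\sqrt{\frac2\pi}\,\frac1{r_m\sigma},\qquad \ell=\frac23\sqrt{\frac2\pi}\,r_m\sigma .\tag{25}
$$

By Eq. (23), relaxation to a function of $\epsilon$ is impossible whenever $6\Delta>13\ell$. For weak space charge, Eq. (10) gives $\nu_0\to\sqrt{2/\pi}/(r_m\sigma)$. Replacing the Gaussian by a water bag of equal energy, as in Ref. [3], multiplies this limit by $\sqrt{2/\pi}$, an error of about $20\%$.

To summarize, we have derived from the Vlasov-Poisson dynamics two-sided bounds on the size, the temperatures and the axial density of a beam at long times. They are asymptotically exact for weak space charge, and they show that a dense center survives any mismatch. We have not proved that the beam relaxes, nor determined the whole density profile or the halo radius. The results concern axisymmetric evolution, which is also the setting of the Gauss-law simulations used to test the core-halo theory [5].

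Equations (1) and (2) may remain useful approximations to the distributions of $r$ and $v$, which average over the direction of the velocity. They are never the exact final state of the beam (17). Recording $T_r$ and $T_\theta$ separately in those simulations would display the difference.

---

[1] A. Campa, T. Dauxois, and S. Ruffo, Phys. Rep. **480**, 57 (2009).

[2] D. Lynden-Bell, Mon. Not. R. Astron. Soc. **136**, 101 (1967).

[3] Y. Levin, R. Pakter, and T. N. Teles, Phys. Rev. Lett. **100**, 040604 (2008).

[4] R. L. Gluckstern, Phys. Rev. Lett. **73**, 1247 (1994).

[5] T. N. Teles, R. Pakter, and Y. Levin, Appl. Phys. Lett. **95**, 173501 (2009).

[6] Y. Levin, R. Pakter, F. B. Rizzato, T. N. Teles, and F. P. C. Benetti, Phys. Rep. **535**, 1 (2014).

[7] M. L. Nastac, Y. B. Ginat, R. J. Ewart, M. Barnes, and A. A. Schekochihin, arXiv:2611.09531.

[8] M. Trenti, G. Bertin, and T. S. van Albada, Astron. Astrophys. **433**, 57 (2005). Adding angular-momentum constraints to the entropy maximization is suggested by P.-H. Chavanis, arXiv:astro-ph/0207080.

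[9] A. Pontzen and F. Governato, Mon. Not. R. Astron. Soc. **430**, 121 (2013).

[10] P. de Buyl, D. Mukamel, and S. Ruffo, Phys. Rev. E **84**, 061151 (2011); F. P. C. Benetti, A. C. Ribeiro-Teixeira, R. Pakter, and Y. Levin, Phys. Rev. Lett. **113**, 100602 (2014).

[11] M. Reiser, J. Appl. Phys. **70**, 1919 (1991).

[12] R. C. Davidson and H. Qin, *Physics of Intense Charged Particle Beams in High Energy Accelerators* (World Scientific, Singapore, 2001).

[13] G. Loeper, J. Math. Pures Appl. **86**, 68 (2006).

[14] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[15] H. Prüfer, Math. Ann. **95**, 499 (1926).
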